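\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\id{\operatorname{id}}
\def\pext{\operatorname{ext}}\def\pint{\operatorname{int}}
\def\Str{\operatorname{Str}}\def\Tr{\operatorname{Tr}}
\def\End{\operatorname{End}}\def\sgn{\operatorname{sgn}}
\def\bd{\operatorname{bd}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Index density and perturbations of order zero]
{The local index density of the de~Rham complex under perturbations of order zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'Alvarez L\'opez and Gilkey showed that the Witten--Novikov deformation of the
de~Rham complex creates no singular terms in the pointwise heat supertrace and does
not change the local index density. Endomorphisms of the exterior algebra carry a
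Clifford bidegree $(p,q)$, and that deformation has bidegree $(0,1)$. We determine
all sets of bidegrees for which these conclusions hold in every dimension. There
are exactly three maximal sets for which the singular terms cancel, and exactly two
for which the density is also unchanged. One of the latter consists of all
bidegrees with $q\le1$; in dimension $m$, it replaces a closed $1$-form by an
arbitrary section of a bundle of rank $(m+1)2^{m-1}$. We compute the densities and
treat manifolds with boundary. For the complex twisted by a closed form of odd
degree, the cancellation holds in degrees $1$ and $3$ and can fail in every higher
degree. We also find the local Lefschetz density of a non-degenerate map for an
arbitrary metric.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
McKean and Singer~\cite{MS} predicted, and Patodi~\cite{P} proved, that the
pointwise supertrace of the heat kernel of the de~Rham complex converges to the
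Euler form as $t\downarrow0$. Adding a term of order zero to $d+\delta$ does not
change the integral of this supertrace, but it can destroy the pointwise statement.
Beneventano, Gilkey, Kirsten, and Santangelo~\cite{BGKS} gave a perturbation on the
flat $m$-torus for which the supertrace has size $t^{1-m/2}$.

In the other direction, \'Alvarez L\'opez and Gilkey~\cite{AG} proved that Patodi's
theorem holds without change for $d+\pext(\Theta)$ if $\Theta$ is a closed
$1$-form, and gave versions for manifolds with boundary and for maps. Exact
$\Theta$ had been treated by Gilkey, Kirsten, Vassilevich, and
Zelnikov~\cite{GKVZ}. As explained in \cite{AG}, the case of closed manifolds was
also known from work of \'Alvarez L\'opez, Kordyukov, and Leichtnam and from work of
Bismut and Zhang~\cite{BZ}. The sequels \cite{AG2,AG3} deal with the Dolbeault
complex and with derived heat trace asymptotics.

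This paper locates the dividing line between these two kinds of behaviour. The main
result is Theorem~\ref{T1.2}.

\subsection{Notational conventions}
Let $(M,g)$ be a compact Riemannian manifold of dimension $m$. It has no boundary
unless we say otherwise. Let $\{e_i\}$ be a local orthonormal frame with dual frame
$\{e^i\}$. Repeated indices are summed. We write $\nabla$ for the Levi-Civita
connection, $\tau$ for the scalar curvature, and
$R_{ijkl}=g(R(e_i,e_j)e_k,e_l)$; the unit sphere $\mathbb S^2$ has $R_{1221}=1$.

Let $\Lambda$ be the complexified exterior algebra of $T^*M$. Let $\varepsilon$ be
$+1$ on even forms and $-1$ on odd forms, and let $\Str Y:=\Tr(\varepsilon Y)$. Put
$$
c_i:=\pext(e^i)-\pint(e^i),\qquad \hat c_i:=\pext(e^i)+\pint(e^i).
$$
These $2m$ \emph{generators} anticommute with one another, and $c_i^2=-1$,
$\hat c_i^2=1$, $c_i^*=-c_i$, $\hat c_i^*=\hat c_i$. We have
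$d+\delta=c_i\nabla_i$. The ordered monomials $c_I\hat c_J$, for
$I,J\subset\{1,\dots,m\}$, form a basis of $\End(\Lambda)$. Those with $|I|=p$ and
$|J|=q$ span a parallel subbundle $\mathcal C^{p,q}$, which is closed under
adjoints. We call $(p,q)$ the \emph{bidegree} and $p+q$ the \emph{total degree}.

Let $\xi_i,\eta_i$ generate a Grassmann algebra. The \emph{symbol} $\sigma_r(Y)$ is
obtained from the component of $Y$ of total degree $r$ by replacing $c_I\hat c_J$
with $\xi_I\eta_J$. Derivatives in Grassmann variables act from the left. We let
$\langle\cdot\rangle_k$ be the coefficient of $\eta_1\xi_1\cdots\eta_k\xi_k$.

\subsection{Perturbations of the de Rham complex}
A \emph{perturbation} is a smooth self-adjoint endomorphism $A$ of $\Lambda$ which
anticommutes with $\varepsilon$. Set
$$
P_A:=d+\delta+A,\qquad D_A:=P_A^2 .
$$
Every first order differential operator from even forms to odd forms with the
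leading symbol of $d+\delta$ is the restriction of exactly one $P_A$. The heat
kernel $K_t$ of $D_A$ defines local invariants by
$$
\Str K_t(x,x)\sim\sum_{n\ge0}t^{(n-m)/2}a_n(x,A)\qquad\text{as }t\downarrow0 .
$$
They vanish for odd $n$, and $a_m(x,A)$ is the \emph{local index density}. The
Witten--Novikov Laplacian of a real closed $1$-form $\Theta$ is $D_A$ for
$A=\Theta_i\hat c_i\in\mathcal C^{0,1}$.

\subsection{The Chern-Gauss-Bonnet integrands}
Any metric connection on $TM$ has the form
$\nabla^\theta_ie_k=\nabla_ie_k+\theta_{ikl}e_l$ with $\theta_{ikl}=-\theta_{ilk}$.
Let $R^\theta$ be its curvature. For two lists of indices, let
$\sgn(\vec\imath,\vec\jmath\,)$ be the determinant of the matrix
$(\delta_{i_rj_s})$. The Euler form is zero if $m$ is odd, and for $m=2k$ it is
$$
\mathcal E_m(\nabla^\theta):=\frac{\sgn(\vec\imath,\vec\jmath\,)}{(-8\pi)^kk!}\,
R^\theta_{i_1i_2j_1j_2}\cdots R^\theta_{i_{m-1}i_mj_{m-1}j_m}.
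$$
If $M$ has a boundary, let $e_m$ be the inward unit normal and let
$1\le a,b\le m-1$. Put $L^\theta_{ab}:=g(\nabla^\theta_ae_b,e_m)=L_{ab}+\theta_{abm}$.
Chern's boundary integrand is
$$
\mathcal Q_m(\nabla^\theta):=\sum_{2k+j=m-1}
\frac{\sgn(\vec a,\vec b\,)}{(-8\pi)^kk!\,j!\operatorname{vol}(\mathbb S^j)}
\prod_{r=1}^kR^\theta_{a_{2r-1}a_{2r}b_{2r-1}b_{2r}}
\prod_{r=2k+1}^{m-1}L^\theta_{a_rb_r}.
$$
The component of bidegree $(1,2)$ of a perturbation $A$ can be written uniquely as
$-\frac14\theta_{ikl}c_i\hat c_k\hat c_l$ with $\theta$ real and skew in $k,l$. We
call $\nabla^\theta$ the \emph{metric connection of $A$}.

\subsection{The classification}
Our starting point is \cite[Theorem 1.5]{AG}.

\begin{theorem}[\'Alvarez L\'opez and Gilkey]\label{T1.1}
Let $A=\Theta_i\hat c_i$ with $d\Theta=0$. Then $a_n(x,A)=0$ for $n<m$, and
$a_m(x,A)=\mathcal E_m(\nabla)$.
\end{theorem}

Let $\mathfrak S$ be a set of bidegrees; here and below, the members of such a set
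have $p+q$ odd. We say that $A$ has \emph{type} $\mathfrak S$ if it is a section of
$\bigoplus_{(p,q)\in\mathfrak S}\mathcal C^{p,q}$. We say that $\mathfrak S$ has the
\emph{cancellation property} if $a_n(x,A)=0$ for $n<m$, for every $m$, every closed
$(M,g)$ of dimension $m$, and every perturbation $A$ of type $\mathfrak S$. We say
that $\mathfrak S$ is \emph{rigid} if, in addition, one always has
$a_m(x,A)=\mathcal E_m(\nabla)$. Define
\begin{gather*}
\mathfrak R_1:=\{q\le1\},\qquad \mathfrak R_2:=\{p=0\}\cup\{(1,0)\},\\
\mathfrak S_1:=\{q\le1\}\cup\{(1,2)\},\qquad
\mathfrak S_2:=\{p+q\le3\},\qquad
\mathfrak S_3:=\{p\le1\}.
\end{gather*}

\begin{theorem}\label{T1.2}
Let $\mathfrak S$ be any set of bidegrees.
\begin{enumerate}
\item $\mathfrak S$ has the cancellation property if and only if it is contained in
one of $\mathfrak S_1$, $\mathfrak S_2$, $\mathfrak S_3$.
\item $\mathfrak S$ is rigid if and only if it is contained in one of
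$\mathfrak R_1$, $\mathfrak R_2$.
\end{enumerate}
\end{theorem}

In particular, Theorem~\ref{T1.1} holds for every perturbation of type
$\mathfrak R_1$. These are the sections of a real vector bundle of rank
$(m+1)2^{m-1}$, and they are subject to no differential equation.

To describe the densities, associate to $A$ of type $\mathfrak S_2$ the elements
\begin{equation}\label{E1.a}
\alpha:=\sigma_3(A),\qquad
\mathcal K:=\frac18R_{ijkl}\xi_i\xi_j\eta_k\eta_l-\xi_i\nabla_i\alpha
-\sum_i\Big(\frac{\partial\alpha}{\partial\eta_i}\Big)^2 .
\end{equation}

\begin{theorem}\label{T1.3}\
\begin{enumerate}
\item If $A$ has type $\mathfrak S_1$, then $a_m(x,A)=\mathcal E_m(\nabla^\theta)$,
where $\nabla^\theta$ is the metric connection of $A$.
\item If $A$ has type $\mathfrak S_2$, then
$a_m(x,A)=\pi^{-m/2}\langle e^{\mathcal K}\rangle_m$.
\item If $A$ has type $\mathfrak S_3$, then deleting the components of $A$ with
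$p=0$ does not change $a_m(x,A)$.
\end{enumerate}
\end{theorem}

On closed manifolds, the positive statements about $\mathfrak S_3$, and hence about
$\mathfrak R_2$, are known. The operator which remains in Assertion~(3) is the Dirac
operator of a Clifford connection, so its density is given by the usual local index
theorem \cite{Ge}, \cite[Chapter 4]{BGV}. For the components with $p=0$, see
Burghelea and Haller~\cite[Section 7]{BH}. Some operators in
$\mathfrak S_1\cap\mathfrak S_2$ have been studied as well. Bismut~\cite{Bi} allows
a component of bidegree $(3,0)$ given by a closed $3$-form, and Zhao~\cite{Z} proves
a local Chern-Gauss-Bonnet theorem for metric connections on $TM$. Kahle~\cite{K}
allows general superconnections but rescales them with $t$, whereas our $A$ is
fixed. To our knowledge, the results for the full classes $\mathfrak R_1$,
$\mathfrak S_1$, $\mathfrak S_2$ are new, as is the completeness of the two lists.

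\begin{remark}
The invariants $a_n(x,A)$ are defined for non-self-adjoint $A$ and are polynomials
in the jets of $A$. Each $\mathcal C^{p,q}$ is the complexification of its
self-adjoint part. So the cancellation, and Theorem~\ref{T1.3}~(2), extend to such
$A$. If $\tilde\nabla$ is any connection on $TM$, metric or not, then
$c_i\tilde\nabla_i-(d+\delta)$ has type $\mathfrak S_2$. For these operators,
\cite[Theorem 4]{BGKS} gives $a_n=0$ when $3n<2m$. We obtain $a_n=0$ for all $n<m$.
\end{remark}

\subsection{The twisted de Rham complex}
Suppose that $C$ is an odd endomorphism with $(d+C)^2=0$. Taking the leading symbol
shows that $C$ anticommutes with every $\pext(e^i)$. Hence $C=\pext(H)$ for the odd
form $H=C1$, and $dH=0$. So the differentials obtained from $d$ in this way are
exactly those of the twisted de~Rham complexes; see Mathai and Wu~\cite{MW}. The
associated Laplacian is $D_{A_H}$, where $A_H:=\pext(H)+\pext(H)^*$.

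\begin{theorem}\label{T1.5}\
\begin{enumerate}
\item Let $H=H_1+H_3$ be a sum of real closed forms of degrees $1$ and $3$. Then
$a_n(x,A_H)=0$ for $n<m$, and $a_m(x,A_H)=\mathcal E_m(\nabla^\theta)$ with
$\theta=-\frac12H_3$.
\item Let $r\ge5$ be odd and let $m>r$ be even. There is a real exact $r$-form $H$
on a closed Riemannian $m$-manifold with $a_{m-r+3}(\cdot,A_H)\not\equiv0$.
\end{enumerate}
\end{theorem}

For $H_1=0$, Assertion~(1) is also a consequence of \cite{Bi}.

\subsection{Manifolds with boundary}
Let $\varsigma=1$ for absolute boundary conditions and $\varsigma=-1$ for relative
boundary conditions. On $\partial M$, put
$\pi_\pm:=\frac12(1\pm\varsigma\hat c_mc_m)$. We impose $\pi_-\phi=0$ for $P_A$, and
therefore
\begin{equation}\label{E1.b}
\pi_-\phi=0\quad\text{and}\quad\pi_-P_A\phi=0\quad\text{on }\partial M
\end{equation}
for $D_A$. For $A=\Theta_i\hat c_i$ and $\varsigma=-1$, these are the relative
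conditions of \cite{AG}. The next result contains the theorem of Gilkey~\cite{G75}
for $A=0$ and its extension \cite[Theorem 1.14]{AG}. Nothing is assumed about the
behaviour of $g$ or $A$ near the boundary. A subscript $\partial$ means that $\xi_m$
and $\eta_m$ are set to zero.

\begin{theorem}\label{T1.6}
Let $A$ have type $\mathfrak S_1$, $\mathfrak S_2$, or $\mathfrak S_3$. There is a
smooth function $a^{\bd}(\cdot,A)$ on $\partial M$ such that, for all
$f\in C^\infty(M)$,
$$
\lim_{t\downarrow0}\Str\{fe^{-tD_A}\}
=\int_Mf\,a_m(x,A)\,dx+\int_{\partial M}f\,a^{\bd}(y,A)\,dy .
$$
\begin{enumerate}
\item If $A$ has type $\mathfrak S_1$, then
$a^{\bd}(y,A)=\varsigma^m\mathcal Q_m(\nabla^\theta)$.
\item If $A$ has type $\mathfrak S_2$, put
$\mathcal L:=\frac12L_{ab}\eta_b\xi_a+(\partial\alpha/\partial\eta_m)_\partial$. Then
$$
a^{\bd}(y,A)=\frac{\varsigma^m}{2\pi^{(m-1)/2}}\sum_{2k+j=m-1}
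\frac{\langle\mathcal K_\partial^k\mathcal L^j\rangle_{m-1}}{k!\,\Gamma(1+j/2)} .
$$
\item If $A$ has type $\mathfrak S_3$, then deleting the components of $A$ with
$p=0$ does not change $a^{\bd}(y,A)$.
\item If $A$ has type $\mathfrak R_1$ or $\mathfrak R_2$, then
$a^{\bd}(y,A)=\varsigma^m\mathcal Q_m(\nabla)$.
\end{enumerate}
\end{theorem}

\subsection{Lefschetz fixed point formulas}
Let $M$ be closed and let $\mathcal T:M\to M$ be smooth and \emph{non-degenerate}.
This means that the fixed point set is a finite disjoint union of closed connected
submanifolds $N$, and that $\id-d\mathcal T$ induces an isomorphism of each
$TM|_N/TN$. Then $TM|_N=TN\oplus\nu$, where $\nu$ is the image of $\id-d\mathcal T$.
Let $d\mathcal T_\nu$ be the restriction of $d\mathcal T$ to $\nu$.

The local Lefschetz density of the Witten--Novikov complex is found in
\cite[Theorem 1.17]{AG}, which extends work of Gilkey and of Lee, under the
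hypothesis $TN\perp\nu$. We remove that hypothesis. Let $Z:=\nu^\perp$, with the
connection obtained by projecting $\nabla$ orthogonally. Orthogonal projection is an
isomorphism from $TN$ to $Z$. We use it to give $TN$ a metric $g^Z$ and a metric
connection $\nabla^Z$. Let $dx_Z$ be the measure of $g^Z$.

\begin{theorem}\label{T1.7}
Let $\mathcal T$ be non-degenerate, let $g$ be arbitrary, and let $A$ have type
$\mathfrak S_2$. For all $f\in C^\infty(M)$,
$$
\lim_{t\downarrow0}\Str\{f\mathcal T^*e^{-tD_A}\}
=\sum_N\operatorname{sign}\det(\id-d\mathcal T_\nu)\int_Nf\,\lambda_N\,dx_Z ,
$$
where the smooth function $\lambda_N$ is given by Equation~\eqref{E5.c}. If $A$ has
total degree $1$, in particular if $A=\Theta_i\hat c_i$, then
$\lambda_N=\mathcal E_{\dim N}(\nabla^Z)$.
\end{theorem}

If $TN\perp\nu$, then $\nabla^Z$ is the Levi-Civita connection of $N$, and we recover
the density of \cite{AG}. In general the answer is different.

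\begin{example}
On the flat torus $\mathbb R^3/(2\pi\mathbb Z)^3$, let $\mathbf n$ be the unit vector
in the direction $(\sin x^1,\sin x^2,1)$. Let $\mathcal T$ be the time one map of the
vector field $\sin(x^3)\mathbf n$. It is non-degenerate, its fixed point set consists
of the tori $x^3=0$ and $x^3=\pi$, and $\nu=\mathbb R\mathbf n$. These tori are flat
and totally geodesic. Nevertheless, for $A=0$,
$$
\lambda_N\,dx_Z=(2\pi)^{-1}\det(\mathbf n,\partial_1\mathbf n,\partial_2\mathbf n)\,
dx^1dx^2\not\equiv0 .
$$
\end{example}

Section~\ref{S2} contains the algebra. The negative results are proved in
Section~\ref{S3}, and the positive results in Sections~\ref{S4} and \ref{S5}.

\section{The Bochner formalism for the perturbed complex}\label{S2}

\subsection{The supertrace}
We have $\varepsilon=\hat c_1c_1\cdots\hat c_mc_m$, and every monomial other than $1$
has trace zero. Consequently
\begin{equation}\label{E2.a}
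\Str Y=2^m\langle\sigma_{2m}(Y)\rangle_m .
\end{equation}
Let $\psi_i:=\frac12(\eta_i+\xi_i)$ and $\bar\psi_i:=\frac12(\eta_i-\xi_i)$ be the
symbols of $\pext(e^i)$ and $\pint(e^i)$. Let $\{\cdot\}_k$ be the coefficient of
$\bar\psi_1\psi_1\cdots\bar\psi_k\psi_k$. For each $i$ we have
$\eta_i\xi_i=2\bar\psi_i\psi_i$, so also $\Str Y=\{\sigma_{2m}(Y)\}_m$.

\subsection{The connection and the endomorphism}
There are a unique connection $\nabla^A$ on $\Lambda$ and a unique endomorphism $E$
with $D_A=-(\nabla^A_i\nabla^A_i+E)$, where $\nabla^A_i\nabla^A_i$ is the trace of the
second covariant derivative. Let $\Omega$ be the curvature of $\nabla^A$.

Choose a splitting $A=c_iB_i+A'$, where $B=B_ie^i$ is a $1$-form with values in the
even part of the algebra generated by the $\hat c_j$; the choice $B=0$ is allowed.
The $B_i$ commute with the $c_j$. The connection $\nabla':=\nabla+B$ has curvature
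$$
\Omega'_{ij}=\tfrac14R_{ijkl}c_kc_l+F_{ij},\qquad
F_{ij}:=-\tfrac14R_{ijkl}\hat c_k\hat c_l+\nabla_iB_j-\nabla_jB_i+[B_i,B_j].
$$

\begin{lemma}\label{L2.1}
Let $\omega_i:=-\frac12(c_iA'+A'c_i)$. Then $\nabla^A=\nabla'+\omega$, and
\begin{align*}
\Omega_{ij}&=\Omega'_{ij}+\nabla'_i\omega_j-\nabla'_j\omega_i+[\omega_i,\omega_j],\\
-E&=\tfrac14\tau+\tfrac12c_ic_jF_{ij}+\tfrac12[c_i,\nabla'_iA']+(A')^2+\omega_i\omega_i .
\end{align*}
If $A$ has type $\mathfrak S_2$ and $B=0$, then $\omega_i$ and $\Omega_{ij}$ have
total degree at most $2$, $E$ has total degree at most $4$,
$\sigma_2(\omega_i)=\partial\alpha/\partial\xi_i$, and $\sigma_4(E)=\mathcal K$.
\end{lemma}

\begin{proof}
Put $P':=c_i\nabla'_i$. The Lichnerowicz formula and the Leibniz rule give
$$
(P')^2=-\nabla'_i\nabla'_i+\tfrac14\tau+\tfrac12c_ic_jF_{ij},\qquad
P'A'+A'P'=-2\omega_i\nabla'_i+c_i(\nabla'_iA').
$$
Completing the square in $D_A=(P'+A')^2$ yields the general formulas.

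An odd monomial anticommutes with $c_i$ if it does not contain $c_i$, and commutes
with $c_i$ if it does. So $\omega_i$ is obtained from $A'$ by discarding the
monomials of the first kind and removing a left factor $c_i$ from the others. This
proves the claims about $\omega$ in the last sentence. The claim about $\Omega$
follows, since the commutator of two quadratic elements is quadratic.

Two cubic monomials anticommute if they have $0$ or $2$ generators in common, and
their product is a scalar if they have $3$. If they have exactly one common
generator $\gamma$, write them as $\gamma Y$ and $\gamma Y'$; their anticommutator is
then $2\gamma^2YY'$. The linear part of $A$ contributes to $A^2$ only in total degree
at most $2$. So $A^2$ has total degree at most $4$, and
$$
\sigma_4(A^2)=\sum_i(\partial\alpha/\partial\eta_i)^2-\sum_i(\partial\alpha/\partial\xi_i)^2 .
$$
The last sum is cancelled by $\sigma_4(\omega_i\omega_i)$. Since
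$\sigma_4(\frac12[c_i,\nabla_iA])=\xi_i\nabla_i\alpha$, we get
$\sigma_4(E)=\mathcal K$.
\end{proof}

Note that $\nabla^A$ is unitary and that $\nabla^A\varepsilon=0$.

\subsection{The boundary condition}
On $\partial M$, write
$$
A=A_{00}+c_mA_{10}+\hat c_mA_{01}+c_m\hat c_mA_{11},
$$
where the four coefficients involve only the tangential generators $c_a,\hat c_a$.

\begin{lemma}\label{L2.2}
The conditions \eqref{E1.b} are equivalent to the mixed boundary conditions
$\pi_-\phi=0$ and $\pi_+(\nabla^A_m+S)\phi=0$, where
$$
S=\big(\tfrac12\varsigma L_{ab}\hat c_bc_a+\varsigma A_{01}-\tfrac12L_{aa}\big)\pi_+ .
$$
\end{lemma}

\begin{proof}
The tangential generators commute with $\pi_\pm$, while $c_m$ and $\hat c_m$
interchange $\pi_+$ and $\pi_-$. Suppose $\pi_-\phi=0$ on $\partial M$. Then
$\hat c_m\phi=\varsigma c_m\phi$ there. As $\nabla_ae_m=-L_{ab}e_b$,
$$
\pi_-\nabla_a\phi=(\nabla_a\pi_+)\phi
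=-\tfrac12\varsigma L_{ab}(\hat c_bc_m+\hat c_mc_b)\phi
=\tfrac12c_mL_{ab}(\varsigma\hat c_b-c_b)\phi .
$$
Also $\pi_-A\phi=c_m(A_{10}+\varsigma A_{01})\phi$. Therefore
$$
\pi_-P_A\phi=c_m\big(\pi_+\nabla_m+A_{10}+\varsigma A_{01}
+\tfrac12\varsigma L_{ab}\hat c_bc_a-\tfrac12L_{aa}\big)\phi .
$$
By Lemma~\ref{L2.1} with $B=0$, we have $\nabla^A_m=\nabla_m+A_{10}+\hat c_mA_{11}$.
Hence $\pi_+\nabla^A_m\phi=\pi_+\nabla_m\phi+A_{10}\phi$, and the lemma follows.
\end{proof}

With the condition $\pi_-\phi=0$, the operator $d+\delta$ is self-adjoint with compact
resolvent. The same is then true of its bounded perturbation $P_A$. Since $S=S^*$,
the mixed boundary value problem is self-adjoint. It is a restriction of the
self-adjoint operator $P_A^2$, so the two coincide. Thus $\Str e^{-tD_A}$ is the
index of $P_A$ from even forms to odd forms. With or without boundary, we conclude:
\begin{equation}\label{E2.b}
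\Str e^{-tD_A}\text{ is independent of $t$ and of $A$.}
\end{equation}

\section{Local invariants of the heat trace}\label{S3}

\subsection{The weight}
Let $D=-(\nabla^D_i\nabla^D_i+E)$ be an operator of Laplace type on a bundle $V$, and
let $\Omega$ be the curvature of $\nabla^D$. The \emph{interior variables} are the
components of $R$, $\Omega$, $E$ and of their iterated covariant derivatives. For
mixed boundary conditions, the \emph{boundary variables} are these together with the
components of $L$, $S$, $\pi_+$ and of their iterated tangential covariant
derivatives. Endomorphisms are differentiated with $\nabla^D$. The \emph{weight} is
$2$ for $R,\Omega,E$, is $1$ for $L,S$, and is $0$ for $\pi_+$; each derivative adds
$1$. A \emph{universal polynomial of weight $n$} is a linear combination of ordered
products of variables of total weight $n$, with coefficients that depend only on $m$.

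We use the following standard facts. For Assertion~(1), see \cite[Chapter 2]{BGV},
combined with the Taylor expansions in normal coordinates of \cite{ABP}. For
Assertions~(2) and (3), see \cite{BG} and \cite[Chapters 1 and 3]{G04}.

\begin{lemma}\label{L3.1}\
\begin{enumerate}
\item Let $M$ be closed. The heat kernel of $D$ is $O(t^\infty)$ away from the
diagonal. Near the diagonal it has a uniform asymptotic expansion
$$
(4\pi t)^{-m/2}e^{-\operatorname{dist}(x,y)^2/4t}\sum_{k\ge0}t^ku_k(x,y),
$$
which is the unique formal solution of the heat equation of this form with
$u_0(y,y)=\id$. Trivialize $V$ by $\nabla^D$-parallel transport along geodesics from
$y$. Then the Taylor coefficients of order $j$ of $v\mapsto u_k(\exp_yv,y)$ are
universal polynomials of weight $2k+j$ in the interior variables at $y$.
\item Write $u_k$ for the value on the diagonal. If $g$ is flat, then $u_0=\id$,
$u_1=E$, and
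$u_2=\frac12E^2+\frac16\nabla^D_i\nabla^D_iE+\frac1{12}\Omega_{ij}\Omega_{ij}$.
\item For mixed boundary conditions, there are universal polynomials $b_{\ell,j}$ of
weight $\ell$ in the boundary variables such that, for every smooth endomorphism
$\Phi$ of $V$,
\begin{align*}
\Tr\{\Phi e^{-tD}\}\sim{}&(4\pi t)^{-m/2}\sum_{k\ge0}t^k\int_M\Tr\{\Phi u_k\}\,dx\\
&+\sum_{\ell,j\ge0}t^{(\ell+j-m+1)/2}\int_{\partial M}
\Tr\{((\nabla^D_m)^j\Phi)\,b_{\ell,j}\}\,dy .
\end{align*}
\end{enumerate}
\end{lemma}

For $D=D_A$ we have $a_{2k}(x,A)=(4\pi)^{-m/2}\Str u_k$.

\subsection{Examples on the torus}
We work on $\mathbb R^m$. Since the invariants are local, each example can be cut off
and moved to a flat torus without changing its type.

A \emph{block} consists of sets $I,J\subset\{1,\dots,m\}$ and of a perturbation $A$
which depends only on the $x^i$ with $i\in I$ and takes values in the algebra
generated by $\{c_i\}_{i\in I}$ and $\{\hat c_j\}_{j\in J}$. Its \emph{size} is
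$(|I|,|J|)$. The square of $\sum_{i\in I}c_i\partial_i+A$ is an operator of Laplace
type on $\mathbb R^I$. The \emph{series} of the block is the coefficient of
$c_I\hat c_J$ in the sum $\sum_kt^ku_k$ for this operator.

\begin{lemma}\label{L3.2}
Let $(I_r,J_r,A_r)$ be blocks such that each of the families $\{I_r\}$ and $\{J_r\}$
partitions $\{1,\dots,m\}$. Let $A=\sum_rA_r$. Then $\sum_kt^ka_{2k}(x,A)$ is
$\pm\pi^{-m/2}$ times the product of the series of the blocks. The sign depends only
on the partitions.
\end{lemma}

\begin{proof}
The first order operators of distinct blocks anticommute, so $D_A$ is the sum of
their squares. These squares involve disjoint sets of coordinates. Their coefficients
are even elements in disjoint sets of generators, and so commute. The formal heat
kernel of $D_A$ is therefore the product of their formal heat kernels. Now apply
Equation~\eqref{E2.a}.
\end{proof}

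We need two kinds of blocks. The \emph{linear block} of bidegree $(p,q)$ has size
$(p+1,q)$. Fix $i\in I$ and let $A=\zeta x^ic_{I\setminus\{i\}}\hat c_J$, with no sum
on $i$, where $\zeta\in\{1,\sqrt{-1}\}$ makes $A$ self-adjoint. By Lemma~\ref{L2.1},
$E$ is the sum of $\pm\zeta c_I\hat c_J$ and a scalar. So the series begins with a
non-zero multiple of $t$.

The \emph{cubic block} has bidegree $(3,2)$ and size $(4,6)$. Put
$$
z_r:=\sqrt{-1}\,\hat c_{2r-1}\hat c_{2r},\qquad z:=z_1+z_2+z_3,\qquad
A:=x^4z\,c_1c_2c_3 .
$$
The $z_r$ are commuting self-adjoint involutions which commute with the $c_i$. Let
$\gamma:=c_1c_2c_3c_4$. Lemma~\ref{L2.1} with $B=0$ gives
$$
(\omega_1,\omega_2,\omega_3,\omega_4)=x^4z\,(c_2c_3,\,c_3c_1,\,c_1c_2,\,0),\qquad
E=z\gamma+2(x^4)^2z^2 .
$$
As $E$ commutes with the $\omega_i$, we have $\nabla^A_i\nabla^A_iE=4z^2$. Each
$\Omega_{ij}$ is a polynomial in $x^4$ and $z$ times a single monomial $c_kc_l$, so
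$\Omega_{ij}\Omega_{ij}$ contains no $c_i$. By Lemma~\ref{L3.1}~(2), the coefficients
of $\gamma$ in $u_0$, $u_1$, $u_2$ are $0$, $z$, $2(x^4)^2z^3$. Since
$z^3=7z+6z_1z_2z_3$, the series begins with a non-zero multiple of $(x^4)^2t^2$.

\begin{lemma}\label{L3.3}\
\begin{enumerate}
\item In each of the following cases, there is a perturbation $A$ of bidegree $(p,q)$
on a flat $m$-torus with $a_n(x,A)=a_n(x,-A)\ne0$ at some point:
$$
(p,q;m,n)=(1,2;4,4),\qquad(2,3;6,4),\qquad(3,2;8,6).
$$
\item Let $p\ge2$, $q\le1$, $p'\le1$, and $q'\ge3$. There is a perturbation of type
$\{(p,q),(p',q')\}$ on a flat torus with $a_n\not\equiv0$ for some $n\le m$. If
$p+q\ge5$ or $p'+q'\ge5$, then one can take $n<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{L3.2}. In the first two cases of Assertion~(1), take two linear
blocks of bidegree $(p,q)$. In the third, take the cubic block and the linear block
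of bidegree $(3,2)$; their sizes add up to $(8,8)$. Replacing $A$ by $-A$ changes the
sign of the leading coefficient of each block, and so preserves the product of the
two.

For Assertion~(2), put $e:=p+1-q>0$ and $e':=q'-p'-1>0$. Take $e'$ linear blocks of
bidegree $(p,q)$ and $e$ of bidegree $(p',q')$. The sizes add up to $(m,m)$, where
$$
m:=e'(p+1)+e(p'+1)=e'q+eq' .
$$
We obtain $a_n\ne0$ for $n=2(e+e')$. Finally,
$2m=e'(p+q+1)+e(p'+q'+1)\ge2n$, with equality only if $p+q=p'+q'=3$.
\end{proof}

\subsection{Raising the bidegree}

\begin{lemma}\label{L3.4}
Let $A_0$ be a perturbation on a closed manifold $M_0$ of dimension $m$. Let
$\{e_{m+1},e_{m+2}\}$ be an oriented orthonormal frame on $\mathbb S^2$, and let
$\gamma$ be either $\sqrt{-1}\,c_{m+1}c_{m+2}$ or
$\sqrt{-1}\,\hat c_{m+1}\hat c_{m+2}$. Then $A:=\gamma A_0$ is a perturbation on
$M_0\times\mathbb S^2$, and
$$
4\pi\,a_{n+2}((x,y),A)=a_n(x,A_0)+a_n(x,-A_0).
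$$
\end{lemma}

\begin{proof}
The element $\gamma$ is a parallel, even, self-adjoint involution which commutes with
$A_0$. Write $d+\delta=P_0+P_1$, where $P_0$ and $P_1$ come from $M_0$ and
$\mathbb S^2$. Let $u$ range over $\{m+1,m+2\}$. Put
$G:=\sqrt{-1}\,\hat c_u\nabla_u=\sqrt{-1}\,(d-\delta)_{\mathbb S^2}$ for the first
choice of $\gamma$, and $G:=c_u\nabla_u=P_1$ for the second. In both cases, $G^2$ is
the Laplacian of $\mathbb S^2$, $G$ commutes with $\gamma$, and $G$ anticommutes with
$\varepsilon$ and with $P_0+A$. In the first case, $G$ anticommutes with $P_1$ too. In
the second, $D_A=(P_0+A)^2+G^2$. So $G$ always commutes with $D_A$.

Let $f\in C^\infty(M_0)$. Then $G$ commutes with $fe^{-tD_A}$. Since $G$ is odd, only
$\ker G$ contributes to the supertrace. This kernel consists of the forms on $M_0$
with coefficients in the span of $1$ and the area form of $\mathbb S^2$. That span is
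even, and $\gamma$ acts on it with eigenvalues $1$ and $-1$. Hence $P_A$ acts on
$\ker G$ as $P_{A_0}\oplus P_{-A_0}$, and
$$
\Str\{fe^{-tD_A}\}=\Str\{fe^{-tD_{A_0}}\}+\Str\{fe^{-tD_{-A_0}}\}.
$$
By rotational symmetry, $a_{n+2}((x,y),A)$ does not depend on $y$. We compare powers
of $t$ and let $f$ vary to finish the proof.
\end{proof}

\subsection{The proof of Theorem~\ref{T1.2}: Necessity}
Lemma~\ref{L3.4} increases either $p$ or $q$ by $2$. It preserves $m-n$ and the
property $a_n(x,A)=a_n(x,-A)\ne0$. We apply it repeatedly to the examples of
Lemma~\ref{L3.3}~(1). The resulting manifolds have a flat factor, so their Euler form
vanishes. It follows that $\{(p,q)\}$ does not have the cancellation property if
$p,q\ge2$, and is not rigid if $p\ge1$ and $q\ge2$.

Say that a bidegree is of the \emph{first kind} if $p\ge2$ and $q\le1$, and of the
\emph{second kind} if $p\le1$ and $q\ge3$.

Suppose $\mathfrak S$ has the cancellation property but lies in none of the
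$\mathfrak S_\kappa$. Every member has $\min(p,q)\le1$. Since
$\mathfrak S\not\subset\mathfrak S_3$, some member is of the first kind. Since
$\mathfrak S\not\subset\mathfrak S_1$, some member is of the second kind. Since
$\mathfrak S\not\subset\mathfrak S_2$, some member has total degree at least $5$, and
such a member is of one of the two kinds. This contradicts Lemma~\ref{L3.3}~(2).

Suppose $\mathfrak S$ is rigid but lies in neither $\mathfrak R_1$ nor $\mathfrak R_2$.
Every member has $p=0$ or $q\le1$. A member outside $\mathfrak R_2$ is then of the
first kind, and a member outside $\mathfrak R_1$ is of the second kind. This again
contradicts Lemma~\ref{L3.3}~(2).\qed

\subsection{The proof of Theorem~\ref{T1.5}~(2): Forms of higher degree}
First let $m=r+1$, and take
$$
H:=d(x^1x^2\,dx^3\wedge\dots\wedge dx^m)
=(x^1dx^2+x^2dx^1)\wedge dx^3\wedge\dots\wedge dx^m
$$
near $0\in\mathbb R^m$. Cutting off the primitive gives an exact form on a flat
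torus. Near $0$, the perturbation $A:=A_H$ is linear in $x$ and has total degree $r$.

We use Lemma~\ref{L2.1} with $B=0$. The $\omega_i$ are linear in $x$ and have total
degree $r-1$. The endomorphism $E$ is the sum of the constant
$E_0:=-\frac12[c_i,\partial_iA]$, of total degree $r+1=m$, and of a term which is
quadratic in $x$ and has total degree at most $2r$. At the origin,
$\Omega_{ij}\Omega_{ij}$ and
$\nabla^A_i\nabla^A_iE=\partial_i\partial_iE+[\partial_i\omega_i,E_0]$ thus have total
degree at most $2r<2m$. Hence $a_4(0,A)=\frac12(4\pi)^{-m/2}\Str E_0^2$.

Let $U:=\psi_3\cdots\psi_m$ and $\bar U:=\bar\psi_3\cdots\bar\psi_m$; both are even. Then
$$
\sigma_r(A)=(x^1\psi_2+x^2\psi_1)U\pm(x^1\bar\psi_2+x^2\bar\psi_1)\bar U .
$$
Since $\xi_i=\psi_i-\bar\psi_i$, we get
$$
-\sigma_m(E_0)=\xi_i\partial_i\sigma_r(A)=(\psi_1\bar\psi_2+\psi_2\bar\psi_1)(U\pm\bar U).
$$
Its square is $\pm4\psi_1\bar\psi_2\psi_2\bar\psi_1U\bar U\ne0$. So $a_4(0,A)\ne0$.

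For larger even $m$, pull $H$ back to the product with $(m-r-1)/2$ copies of
$\mathbb S^2$. Each copy multiplies the pointwise heat supertrace by that of
$\mathbb S^2$, which is the constant $(2\pi)^{-1}$. Therefore $a_{m-r+3}\not\equiv0$.\qed

\section{Degree and weight}\label{S4}

\subsection{Three filtrations}
Define
$$
\deg_1(c_I\hat c_J):=|J|,\qquad
\deg_2(c_I\hat c_J):=\tfrac12(|I|+|J|),\qquad
\deg_3(c_I\hat c_J):=|I| .
$$
The degree of an endomorphism is the largest degree of a monomial which occurs in it.
The third filtration is that of Getzler~\cite{Ge}, and the second underlies the
rescaling of Bismut and Zhang~\cite{BZ}. On the boundary, define $\deg^\partial_\kappa$
in the same way, but without counting $c_m$ and $\hat c_m$. All six degrees are
subadditive under products, and $\deg^\partial_\kappa\le\deg_\kappa$. By
Equation~\eqref{E2.a},
\begin{equation}\label{E4.a}
\Str Y=0\quad\text{if}\quad\deg_\kappa Y<m\quad\text{or}\quad\deg^\partial_\kappa Y<m-1 .
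\end{equation}

Let $A$ have type $\mathfrak S_\kappa$. We fix the splitting $A=c_iB_i+A'$ as follows.
\begin{itemize}
\item If $\kappa=1$, then $c_iB_i$ is the component of bidegree $(1,2)$. Thus $B_i$ and
$F_{ij}$ lie in $\mathcal C^{0,2}$, while $\deg_1A'\le1$ and $\deg_1\omega_i\le1$.
\item If $\kappa=2$, then $B=0$.
\item If $\kappa=3$, then $c_iB_i$ is the sum of the components with $p=1$. Thus $B_i$,
$F_{ij}$, and $A'$ contain no $c_j$, and $\omega=0$.
\end{itemize}
In each case, $\nabla'$ does not increase $\deg_\kappa$.

\begin{lemma}\label{L4.1}
Let $A$ have type $\mathfrak S_\kappa$.
\begin{enumerate}
\item A covariant derivative increases $\deg_\kappa$ by at most $1$. A tangential
covariant derivative increases $\deg_\kappa^\partial$ by at most $1$. For $\kappa=2$,
both bounds can be replaced by $\frac12$.
\item An interior variable of weight $w$ has $\deg_\kappa\le w$. A boundary variable of
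weight $w$ has $\deg_\kappa^\partial\le w$.
\item For $\kappa=2$, the inequalities in {\rm(2)} are strict, except possibly for the
undifferentiated variables $E$, $S$, and $\pi_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a derivation of $\End(\Lambda)$ \emph{elementary} if it preserves the span of the
generators. It changes one generator of a monomial at a time. So it increases each of
the six degrees by at most $1$, and increases $\deg_2$ and $\deg_2^\partial$ by at most
$\frac12$. The commutator with an even element of total degree at most $2$ is
elementary.

In a local frame, adapted to the boundary when necessary, $\nabla^A_iY$ is a sum of the
following terms.
\begin{itemize}
\item Derivatives of the scalar coefficients of $Y$, and Christoffel terms for its
tensor indices. These increase no degree.
\item The commutator with the Levi-Civita connection form, which is elementary.
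\item $[B_i,Y]$. This is elementary for $\kappa=1$, is zero for $\kappa=2$, and
increases neither $\deg_3$ nor $\deg_3^\partial$ for $\kappa=3$.
\item $[\omega_i,Y]$. This increases $\deg_1$ and $\deg_1^\partial$ by at most $1$ for
$\kappa=1$, is elementary for $\kappa=2$, and is zero for $\kappa=3$.
\end{itemize}
This proves Assertion~(1). By Lemma~\ref{L2.1}, $\deg_\kappa E\le2$ and
$\deg_\kappa\Omega\le2$; if $\kappa=2$, then $\deg_2\Omega\le1$. A component of $A$ of
bidegree $(p,q)$ contributes to $A_{01}$ in bidegree $(p,q-1)$, so Lemma~\ref{L2.2}
gives $\deg^\partial_\kappa S\le1$. Finally, $\deg^\partial_\kappa\pi_+=0$, and the
components of $R$ and $L$ are scalars. Assertions~(2) and (3) follow by induction on
the number of derivatives.
\end{proof}

\subsection{The cancellation}\label{S4.2}
Let $A$ have type $\mathfrak S_\kappa$. By Lemmas~\ref{L3.1} and \ref{L4.1}, we have
$\deg_\kappa u_k\le2k$ and $\deg^\partial_\kappa b_{\ell,j}\le\ell$.
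Equation~\eqref{E4.a} then shows that
$$
a_n(x,A)=0\text{ for }n<m,\qquad\Str b_{\ell,j}=0\text{ for }\ell<m-1 .
$$
Take $\Phi=f\varepsilon$ in Lemma~\ref{L3.1}~(3), and recall that $\varepsilon$ is
parallel. We obtain the limit formula of Theorem~\ref{T1.6}, with
$a^{\bd}=\Str b_{m-1,0}$.

The same count shows the following. In computing $a_m$ or $a^{\bd}$, we may discard
from any variable the terms whose degree is smaller than the weight of that variable.

\subsection{Removing $A'$}

\begin{lemma}\label{L4.2}
Let $A$ have type $\mathfrak S_1$ or $\mathfrak S_3$. Then $A$ and $c_iB_i$ have the same
densities $a_m$ and $a^{\bd}$.
\end{lemma}

\begin{proof}
Let $\kappa=3$. The connection $\nabla^A=\nabla'$ does not involve $A'$. The terms of
$E$ which involve $A'$ have $\deg_3\le1$, and those of $S$ have $\deg_3^\partial=0$. By
Lemma~\ref{L4.1}~(1), these terms and all their derivatives may be discarded.

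Let $\kappa=1$. Counting degrees does not suffice here, since $(A')^2$ can have degree
$2$. We combine the count with the invariance of the index; a variational argument of
the same kind is used for the second fundamental form in \cite[Lemma 4.10]{AG}. For a
real function $\rho\in C^\infty(M)$, put $A_\rho:=c_iB_i+\rho A'$.

We claim that each variable of weight $w$ for $A_\rho$ is locally a finite sum of terms
$\mu Y$ with the following properties: $\mu$ is a monomial in $\rho$ and its
derivatives; $Y$ does not depend on $\rho$; the degree of $Y$ is at most $w$; and it is
less than $w$ if $\mu$ contains a derivative of $\rho$. Here degree means $\deg_1$ in
the interior and $\deg_1^\partial$ on the boundary.

For the undifferentiated variables, this follows from Lemmas~\ref{L2.1} and
\ref{L2.2}. Indeed, derivatives of $\rho$ occur only in the term
$\frac12(e_i\rho)[c_i,A']$ of $-E$ and in the term
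$(e_i\rho)\omega_j-(e_j\rho)\omega_i$ of $\Omega_{ij}$, and these have degree at most
$1$. The claim is preserved by differentiation, because
$$
\nabla^{A_\rho}_i(\mu Y)=(e_i\mu)Y+\mu\nabla'_iY+\rho\mu[\omega_i,Y].
$$
Only the first term can create a derivative of $\rho$, and there the weight increases
while the degree does not. In the other terms, the degree increases by at most $1$.

So all derivatives of $\rho$ may be discarded. We obtain finite sums
$$
a_m(x,A_\rho)=\sum_{j\ge0}\rho(x)^jf_j(x),\qquad
a^{\bd}(y,A_\rho)=\sum_{j\ge0}\rho(y)^jh_j(y),
$$
where $f_j$ and $h_j$ are smooth and independent of $\rho$. They are determined by the
case of constant $\rho$, so they are real and globally defined. By
Equation~\eqref{E2.b}, the sum of the integrals of the two densities does not depend on
$\rho$. Replacing $\rho$ by its constant multiples separates the powers, and gives
$$
\int_M\rho^jf_j\,dx+\int_{\partial M}\rho^jh_j\,dy=0\qquad\text{for all $\rho$ and all $j\ge1$.}
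$$
Take $\rho\ge0$ supported near an interior point to see that $f_j=0$. Then take
$\rho\ge0$ supported near a boundary point to see that $h_j=0$. Hence $\rho=1$ and
$\rho=0$ give the same densities.
\end{proof}

\begin{remark}
Let $W$ be a Hermitian bundle with a unitary connection. For $\kappa=1$, this section
applies without change on $\Lambda\otimes W$, with $A'$ a self-adjoint section of
$\bigoplus_{(p,q)\in\mathfrak R_1}\mathcal C^{p,q}\otimes\End(W)$; one gives $\End(W)$
degree $0$. The curvature of $W$ has degree $0$ and weight $2$, so it is discarded.
The densities are therefore just multiplied by the rank of $W$. This includes flat
bundles with non-parallel metrics, as in \cite{BZ}.
\end{remark}

\section{The local index density}\label{S5}

\subsection{The proof of Theorem~\ref{T1.3}~(2): The interior}\label{S5.1}
Let $A$ have type $\mathfrak S_2$. By Lemma~\ref{L4.1}~(3), the only product in $u_k$
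which can have $\deg_2=2k$ is $E^k$. Its coefficient is $1/k!$, because a constant
scalar $E$ on flat space multiplies the heat kernel by $e^{tE}$. So
$\sigma_{4k}(u_k)=\mathcal K^k/k!$ by Lemma~\ref{L2.1}. Equation~\eqref{E2.a} gives
$a_m=(4\pi)^{-m/2}2^m\langle e^{\mathcal K}\rangle_m$. If $m$ is odd, both sides vanish.\qed

\subsection{The proof of Theorem~\ref{T1.6}~(2): The boundary}
By Lemma~\ref{L4.1}~(3), only the products in $b_{m-1,0}$ formed from the
undifferentiated variables $E$, $S$, and $\pi_+$ contribute. We pass to the graded
algebra associated with $\deg^\partial_2$. There the tangential generators become the
Grassmann variables $\xi_a,\eta_a$. Since $E$ has total degree at most $4$, it becomes
$\mathcal K_\partial$. By Lemma~\ref{L2.2}, $S$ becomes $\varsigma\mathcal L\pi_+$. The
elements $\mathcal K_\partial$, $\mathcal L$, and $\pi_+$ commute, and $\pi_+$ is
idempotent. So it is enough to know the universal polynomial on a flat cylinder with
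constant scalars $E$ and $S$, in the Dirichlet case $\pi_+=0$ and in the Robin case
$\pi_+=1$.

Let $k_t(x):=(4\pi t)^{-1/2}e^{-x^2/4t}$. On the half-line, the Dirichlet heat kernel
is $k_t(x-x')-k_t(x+x')$. The heat kernel for the condition $(\partial_x+S)\phi=0$ is
$$
k_t(x-x')+k_t(x+x')+2S\int_0^\infty e^{Sr}k_t(x+x'+r)\,dr .
$$
Set $x=x'$, subtract $k_t(0)$, and integrate over $x\ge0$. The Dirichlet kernel gives
$-\frac14$. The Robin kernel gives
$$
-\frac14+\int_0^\infty e^{Sr}k_t(r)\,dr
=-\frac14+\frac12\sum_{j\ge0}\frac{(\sqrt t\,S)^j}{\Gamma(1+j/2)} .
$$
The tangential directions and $E$ supply the factor $(4\pi t)^{-(m-1)/2}e^{tE}$. So the
leading part of $b_{m-1,0}$ is the coefficient of $t^{(m-1)/2}$ in
$$
(4\pi)^{-(m-1)/2}e^{t\mathcal K_\partial}
\Big(-\frac14+\frac{\pi_+}2\sum_{j\ge0}\frac{(\varsigma\sqrt t\,\mathcal L)^j}{\Gamma(1+j/2)}\Big).
$$
If $Y$ involves only tangential generators, Equation~\eqref{E2.a} gives $\Str Y=0$ and
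$\Str(\pi_+Y)=\varsigma2^{m-1}\langle\sigma_{2m-2}(Y)\rangle_{m-1}$. Since
$\varsigma^{j+1}=\varsigma^m$ when $2k+j=m-1$, the formula follows.\qed

\subsection{The remaining assertions of Theorems~\ref{T1.2}, \ref{T1.3}, \ref{T1.5}, and \ref{T1.6}}
Assertion~(3) of Theorems~\ref{T1.3} and \ref{T1.6} is Lemma~\ref{L4.2} for $\kappa=3$.

To prove Assertion~(1) of both theorems, we may assume by Lemma~\ref{L4.2} that
$A=-\frac14\theta_{ikl}c_i\hat c_k\hat c_l$. This has type $\mathfrak S_2$, with
$\partial\alpha/\partial\eta_r=\frac12\theta_{irl}\xi_i\eta_l$. Thus
\begin{align*}
\mathcal K&=\tfrac18\big(R_{ijkl}+2\nabla_i\theta_{jkl}+2\theta_{irk}\theta_{jrl}\big)
\xi_i\xi_j\eta_k\eta_l
=-\tfrac18R^\theta_{ijkl}(\eta_k\xi_i)(\eta_l\xi_j),\\
\mathcal L&=\tfrac12(L_{ab}+\theta_{abm})\eta_b\xi_a=\tfrac12L^\theta_{ab}\eta_b\xi_a .
\end{align*}
We substitute these into Assertion~(2) of the two theorems, and use
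$$
\langle\eta_{j_1}\xi_{i_1}\cdots\eta_{j_k}\xi_{i_k}\rangle_k=\sgn(\vec\imath,\vec\jmath\,),
\qquad
j!\operatorname{vol}(\mathbb S^j)=2^{j+1}\pi^{j/2}\,\Gamma(1+j/2).
$$
The results are $\mathcal E_m(\nabla^\theta)$ and $\varsigma^m\mathcal Q_m(\nabla^\theta)$.
(Writing these integrands as Berezin integrals is standard; see \cite{MQ,BM}.)

If $A$ has type $\mathfrak R_1$, then $\theta=0$, so both densities are the unperturbed
ones. If $A$ has type $\mathfrak R_2$, we may delete its components with $p=0$. What
remains has bidegree $(1,0)$, and so has type $\mathfrak R_1$. This proves
Theorem~\ref{T1.6}~(4). Together with Section~\ref{S4.2}, it also proves the
sufficiency in Theorem~\ref{T1.2}.

Finally, let $H=\Theta_ie^i+\frac16H_{ijk}e^i\wedge e^j\wedge e^k$ be real. Expanding
$\pext(e^i)=\frac12(\hat c_i+c_i)$ gives
$$
A_H=\Theta_i\hat c_i+\tfrac1{24}H_{ijk}c_ic_jc_k+\tfrac18H_{ijk}c_i\hat c_j\hat c_k .
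$$
This has type $\mathfrak S_1$, with $\theta_{ijk}=-\frac12H_{ijk}$.
Theorem~\ref{T1.5}~(1) follows.\qed

\subsection{The proof of Theorem~\ref{T1.7}: The Lefschetz density}
The Gaussian which appears below is, for $\alpha=0$, the Thom form of Mathai and
Quillen~\cite{MQ}. Frumosu and Rosenberg~\cite{FR} used that form to give integral
formulas for Lefschetz numbers. Here it arises as a limit of the heat kernel. We have
$$
\Str\{f\mathcal T^*e^{-tD_A}\}
=\int_Mf(y)\Str\{\Lambda(d\mathcal T_y^*)\,K_t(\mathcal Ty,y)\}\,dy .
$$
By Lemma~\ref{L3.1}~(1), we may restrict to a small tubular neighborhood of one
component $N$, and replace $K_t$ by a sufficiently long finite part of its expansion.
Let $s:=\dim N$. In this subsection, $1\le a,b\le s<\mu\le m$. Along $N$, choose local
orthonormal frames $\{e_a\}$ of $Z$ and $\{e_\mu\}$ of $\nu$. Extend them by parallel
transport along the geodesics which leave $N$ in the directions of $\nu$.

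\subsection*{Step 1. The pull-back}
Define a vector field $v$ near $N$ by $\mathcal Ty=\exp_yv(y)$. Let $\mathfrak p$ be
Levi-Civita parallel transport along this geodesic, and put
$X:=\mathfrak p^{-1}d\mathcal T-\id$. For $Y\in T_yM$, the vector $d\mathcal T(Y)$ is the
value at time $1$ of the Jacobi field with initial data $(Y,\nabla_Yv)$. Hence
\begin{equation}\label{E5.a}
X=\nabla v+O(|v|^2).
\end{equation}
The integrand is $f\Str\{\Lambda(\id+X^*)\,\mathfrak p^{-1}K_t(\exp_yv,y)\}$. Expanding
the exterior powers gives $\Lambda(\id+X^*)=\sum_JX_J$, where, for
$J=\{j_1<\dots<j_l\}$,
$$
X_J:=\pext(X^*e^{j_1})\cdots\pext(X^*e^{j_l})\,\pint(e^{j_l})\cdots\pint(e^{j_1}).
$$
We identify the $1$-form $e^i$ with $\psi_i$. Then $X_J$ has total degree at most
$2|J|$, and its symbol in that degree is $\prod_{j\in J}(X^*e^j)\bar\psi_j$. On $N$, the
map $X=d\mathcal T-\id$ has kernel $TN$ and image $\nu$. So $X^*e^a=0$ on $N$, and the
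forms $\zeta^\mu:=X^*e^\mu$ are a basis of the annihilator of $TN$.

\subsection*{Step 2. The heat kernel}
Write
$$
\mathfrak p^{-1}K_t(\exp_yv,y)=(4\pi t)^{-m/2}e^{-|v|^2/4t}\,U,\qquad
U=\Pi(v)\sum_kt^ku_k(\exp_yv,y).
$$
Here the $u_k$ are expressed in the trivialization of Lemma~\ref{L3.1}~(1), and $\Pi(v)$
is $\mathfrak p^{-1}$ composed with $\nabla^A$-parallel transport. Give $v$ order $1$
and $t$ order $2$. By Lemmas~\ref{L3.1} and \ref{L4.1}, the part of order $r$ of the
Taylor series of $\sum t^ku_k$ has total degree at most $2r$. As in Section~\ref{S5.1},
only powers of $E$ contribute to its symbol $\sigma_{2r}$, which is therefore the part
of order $r$ of $e^{t\mathcal K}$.

In a Levi-Civita parallel frame, $\Pi(0)=\id$ and
$\frac{d}{dh}\Pi(hv)=-v^i\omega_i(\exp_yhv)\Pi(hv)$. So the part of order $j$ of $\Pi$ is
$(-v^i\omega_i(y))^j/j!$ plus products of fewer than $j$ Taylor coefficients of
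$\omega$. Each such coefficient has total degree at most $2$.

The endomorphism $U$ is even; let $U_r$ be its component of total degree $2r$. We have
shown that $U_r=O((\sqrt t+|v|)^r)$. Up to $O((\sqrt t+|v|)^{r+1})$, its symbol is the
part of order $r$ of $\exp(t\mathcal K-v^i\,\partial\alpha/\partial\xi_i)$.

\subsection*{Step 3. The limit}
Substitute $y=\exp_x(\sqrt t\,w)$, with $x\in N$ and $w\in\nu_x$. The $e^a$ vanish on
$\nu$ and restrict to a $g^Z$-orthonormal coframe of $N$. Therefore
$$
dy=t^{(m-s)/2}\big(1+O(\sqrt t\,|w|)\big)\,dw\,dx_Z .
$$
By non-degeneracy, $|v|$ is bounded above and below by positive multiples of
$\sqrt t\,|w|$. As $t\downarrow0$,
$$
v/\sqrt t\to z:=X_xw\in\nu_x,\qquad X^*e^a/\sqrt t\to\zeta^a:=(\nabla_wX)^*e^a .
$$
The term $\Str(X_JU_r)$ vanishes unless $|J|+r\ge m$. It is bounded by a polynomial in
$|w|$ times $t^{(r+|J\cap\{1,\dots,s\}|)/2}$. If $|J|+r\ge m$, then
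$$
r+|J\cap\{1,\dots,s\}|\ge r+|J|-(m-s)\ge s .
$$
Both inequalities are equalities exactly when $J$ contains every $\mu$ and $|J|+r=m$.
The remaining power of $t$ in the integral is $t^{-m/2}t^{(m-s)/2}=t^{-s/2}$. By
dominated convergence, the contribution of $N$ tends to
\begin{equation}\label{E5.b}
(4\pi)^{-m/2}\int_Nf\int_{\nu_x}e^{-|z|^2/4}
\Big\{\prod_\mu(\zeta^\mu\bar\psi_\mu)\;e^{\mathcal W}\Big\}_m\,dw\,dx_Z,
\end{equation}
where $\mathcal W:=\mathcal K+\zeta^a\bar\psi_a-z^\mu\,\partial\alpha/\partial\xi_\mu$.

\subsection*{Step 4. The Gaussian integral}
Let $|_N$ be the algebra homomorphism which sets $\bar\psi_\mu=0$, fixes the
$\bar\psi_a$, and replaces each $1$-form by its restriction to $TN$, written in the
coframe $\{\psi_a\}$. Its kernel is the ideal generated by the $\zeta^\mu$ and the
$\bar\psi_\mu$. So $\mathcal W$ can be replaced by $\mathcal W|_N$ in \eqref{E5.b}. Only
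the top degree part of $e^{\mathcal W|_N}$ contributes. It contains every $\psi_a$, so
only the restrictions of the $\zeta^\mu$ to $\nu$ matter. Thus the brace in
\eqref{E5.b} equals
$$
\det(-X|_\nu)\,\{e^{\mathcal W|_N}\}_s=\det(\id-d\mathcal T_\nu)\,\{e^{\mathcal W|_N}\}_s .
$$

Define $1$-forms on $N$ by $\beta_{\mu a}:=g(\nabla e_\mu,e_a)$. Let $Y\in T_xN$, and
extend $w$ to a section of $\nu$. Since $v(x)=0$, the second covariant derivative of $v$
is symmetric at $x$. Equation~\eqref{E5.a} then gives
$$
(\nabla_wX)Y=(\nabla_YX)w=\nabla_Y(Xw)-X\nabla_Yw .
$$
On $N$, the image of $X$ is orthogonal to $e_a$. Hence
$\zeta^a|_N=z^\mu\beta_{\mu a}$.

We now use $dz=|\det(\id-d\mathcal T_\nu)|\,dw$, and the identity
$(4\pi)^{-1/2}\int_{\mathbb R}e^{-z^2/4+zb}dz=e^{b^2}$ for even nilpotent $b$. This turns
\eqref{E5.b} into the formula of Theorem~\ref{T1.7}, with
\begin{equation}\label{E5.c}
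\lambda_N=(4\pi)^{-s/2}\Big\{\exp\Big(\mathcal K|_N+\sum_\mu
\Big(\beta_{\mu a}\bar\psi_a-\frac{\partial\alpha}{\partial\xi_\mu}\Big|_N\Big)^2\Big)\Big\}_s .
\end{equation}

\subsection*{Step 5. Perturbations of total degree 1}
Here $\alpha=0$. The first Bianchi identity shows that $R_{ijkl}\psi_i\psi_j\psi_k$ and
$R_{ijkl}\bar\psi_i\bar\psi_j\bar\psi_k$ vanish, and that
$2R_{ijkl}\psi_i\bar\psi_j\psi_k\bar\psi_l=-R_{ijkl}\psi_i\psi_j\bar\psi_k\bar\psi_l$.
Substituting $\xi=\psi-\bar\psi$ and $\eta=\psi+\bar\psi$ in Equation~\eqref{E1.a} gives
$\mathcal K=\frac12R_{ijkl}\psi_i\psi_j\bar\psi_k\bar\psi_l$. Let $\mathbf R_{ab}$ be the
$2$-form $g(R(\cdot,\cdot)e_a,e_b)$ on $N$. The exponent in Equation~\eqref{E5.c} is
$$
(\mathbf R_{ab}-\beta_{\mu a}\wedge\beta_{\mu b})\,\bar\psi_a\bar\psi_b .
$$
By the Gauss equation for the subbundle $Z$ of $TM|_N$, the $2$-form in parentheses is
the curvature of $\nabla^Z$. The exponent is therefore
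$-\frac12R^Z_{a'b'ab}(\bar\psi_a\psi_{a'})(\bar\psi_b\psi_{b'})$, where
$1\le a',b'\le s$. Expanding the exponential gives $\lambda_N=\mathcal E_s(\nabla^Z)$.\qed

\end{document}
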